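# Nonexistence of universal topological groups of uncountable weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** Uspenskij constructed a universal topological group of countable weight and asked whether universal groups exist in uncountable weights. We prove in ZFC that there is no universal topological group of weight $2^{\aleph_0}$, of any regular weight $\kappa\ge\aleph_2$, or of any weight $\kappa\ge\beth_\omega$. Under GCH there is none of any uncountable weight.

## 1. Introduction

All topological groups are Hausdorff. A topological group of weight $\kappa$ is *universal* if every topological group of weight at most $\kappa$ is topologically isomorphic to one of its subgroups.

Uspenskij proved that the homeomorphism group of the Hilbert cube [18] and the isometry group of the Urysohn space [19] are universal of weight $\aleph_0$. He asked whether there is a universal group of *every* infinite weight, and whether there is one of *any* uncountable weight. Both questions appear in Pestov's problem list [13]. The problem is recorded as open in van Mill's 2025 paper [12], and to our knowledge it had not been decided for any uncountable cardinal, even under additional axioms.

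The known positive results concern subclasses.

* The group $\mathrm{Sym}(\kappa)$ is universal for non-archimedean groups of weight $\kappa$.
* Shkarin [16] constructed a universal abelian group of weight $\kappa$ whenever $2^\lambda\le\kappa$ for all $\lambda<\kappa$.
* Doucha constructed metrically universal abelian groups of weight $\kappa$ when $\kappa^{<\kappa}=\kappa$ [3]. Under GCH he obtained universal SIN groups of every infinite weight [4].
* Van Mill [12] constructed, under CH, a universal $P$-group of weight $2^{\aleph_0}$.

In the negative direction, Mbombo and Pestov [11] ruled out one candidate, the isometry group of the nonseparable Urysohn–Katětov space.

**Theorem 1 (ZFC).** *Let $\kappa$ be an uncountable cardinal. There is no universal topological group of weight $\kappa$ in each of the following cases:*

* **(a)** $\kappa^{\aleph_0}=\kappa$;
* **(b)** $\kappa\ge\beth_\omega$;
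* **(c)** $\kappa\ge\aleph_2$, *and either $\kappa$ is regular, or $\kappa<\aleph_\kappa$, or $0^\#$ does not exist;*
* **(d)** $2^\lambda<2^\kappa$ *for every $\lambda<\kappa$.*

In particular, there is no universal group of weight $2^{\aleph_0}$, $\aleph_2$ or $\aleph_\omega$. This answers Uspenskij's first question in ZFC. Part (d) answers the second under GCH.

**Corollary 2.** *Assume GCH, or only that $\lambda\mapsto2^\lambda$ is injective. Then a universal topological group of infinite weight $\kappa$ exists if and only if $\kappa=\aleph_0$.*

Two cases are not decided here. One is $\kappa=\aleph_1$ when $2^{\aleph_0}=2^{\aleph_1}$. The other is a singular $\kappa=\aleph_\kappa<\beth_\omega$ when $0^\#$ exists.

For each $\kappa$ in Theorem 1, the proof shows that every group of weight $\kappa$, for example $\mathrm{Homeo}([0,1]^\kappa)$, omits some semidirect product $L\rtimes\Lambda$ of weight at most $\kappa$. Here $L$ is a normed rational vector space and $\Lambda$ is non-archimedean. Under GCH, each of the two factors belongs to a class that does have a universal member.

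The central step is Theorem 4. It attaches a group to every bipartite graph so that any embedding of this group into a group $G$ reproduces the graph in a left-invariant pseudometric on $G$. Moreover, the distance from *any* point of $G$ to a vertex is determined, up to arbitrary precision, by finitely many adjacencies. Sections 3–5 show that one group cannot reproduce all graphs in this way. For weight $2^{\aleph_0}$, only Section 2 and Proposition 5 are needed. We use [7] for standard set theory.

## 2. From groups to graphs

Throughout, $\kappa$ is infinite and $\eta=1/100$.

A *graph* is a bipartite graph $\Gamma=(A,B,E)$. It has disjoint sets $A$ of *rows* and $B$ of *columns*, and an adjacency function $E:A\times B\to\{0,1\}$. Its size is $|A\cup B|$.

For finite $F\subseteq A\cup B$, write $u\equiv_Fv$ if $u$ and $v$ lie on the same side, neither belongs to $F$, and they have the same neighbours in $F$. A real function $\varphi$ on $A$, or on $B$, is *tame* if for every $\varepsilon>0$ there is a finite $F$ such that
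$$u\equiv_Fv\ \Longrightarrow\ |\varphi(u)-\varphi(v)|\le\varepsilon .$$
We call such an $F$ an *$\varepsilon$-support* of $\varphi$.

**Definition 3.** A *$\kappa$-host* consists of a nonempty set $X$, a function $\rho:X\times X\to\mathbb R$, a subset $D\subseteq X$ with $|D|\le\kappa$, and a map $x\mapsto x^*$ from $X$ to $D$ such that, for all $x,y\in X$,
$$|\rho(x,y)-\rho(x^*,y)|\le\eta,\qquad |\rho(y,x)-\rho(y,x^*)|\le\eta .$$
A *representation* of $\Gamma$ in the host is a pair of maps $f:A\to X$, $g:B\to X$ such that:

* **(R1)** $|\rho(f(a),g(b))-E(a,b)|\le\eta$ for all $a\in A$ and $b\in B$;
* **(R2)** for every $x\in X$, the functions $a\mapsto\rho(f(a),x)$ and $b\mapsto\rho(x,g(b))$ are tame.

We write $f^*(a)=f(a)^*$ and $g^*(b)=g(b)^*$. The host is *universal* if every graph of size at most $\kappa$ has a representation in it.

**Theorem 4.** *If there is a universal topological group of weight $\kappa$, then there is a universal $\kappa$-host.*

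**Proof.** Let $G$ be a universal group of weight $\kappa$.

*Step 1: the host.* Choose a family $\mathcal D$ of at most $\kappa$ continuous left-invariant pseudometrics on $G$ such that every neighbourhood of $1$ contains $\{z:d(1,z)<1\}$ for some $d\in\mathcal D$ (see [1, §3.3]).

Let $X$ be a disjoint union of copies of $G$, one for each triple $(d,r_0,r_1)$ with $d\in\mathcal D$ and $r_0\ne r_1$ rational. On the copy indexed by this triple put
$$\rho(x,y)=\frac{d(x,y)-r_0}{r_1-r_0}.$$
Between different copies put $\rho=0$. Let $D$ consist of a dense set of size at most $\kappa$ in each copy. For $x\in X$, choose $x^*\in D$ in the same copy with $d(x,x^*)\le\eta|r_1-r_0|$. This is a $\kappa$-host.

Let $\Gamma$ be a graph of size at most $\kappa$. We may assume that $E$ takes both values. Indeed, we can add two isolated edges, and a representation of the enlarged graph restricts to a representation of $\Gamma$.

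*Step 2: the group of $\Gamma$.* Let $V$ be the vertex set of the disjoint union of $\aleph_0$ copies of $\Gamma$. Let $W$ be the $\mathbb F_2$-vector space with basis $\{v,\hat v:v\in V\}$. Define an alternating bilinear form on $W$ by
$$\langle v,w\rangle=1\iff v,w\text{ are adjacent},\qquad \langle v,\hat w\rangle=1\iff v=w,\qquad \langle\hat v,\hat w\rangle=0 .$$
For finite $P\subseteq V$, let $W_P$ be the span of $\{v,\hat v:v\in P\}$. This finite space is nondegenerate, as one sees by pairing a vector first with the $\hat v$ and then with the $v$. Hence $W=W_P\oplus W_P^\perp$.

For $w\in W$, let $e_w,h_w:W\to\mathbb Q$ be the indicator functions of $\{w\}$ and of $\{u:\langle u,w\rangle=1\}$, respectively. Let $L$ be the rational span of all these functions, with the supremum norm. It is the directed union of the finite-dimensional spaces
$$L_P=\operatorname{span}_{\mathbb Q}\{e_w,h_w:w\in W_P\}.$$

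Let $\Lambda$ be the group of bijective linear isometries of $L$, with the topology of pointwise convergence on the *discrete* set $L$. The pointwise stabilizers $\Lambda_P$ of the spaces $L_P$ form a base at the identity. The action of $\Lambda$ on the normed space $L$ is jointly continuous, because it is isometric and has open stabilizers. Thus
$$H=L\rtimes\Lambda,$$
with the product of the norm topology and the topology of $\Lambda$, is a topological group. Since $|L|\le\kappa$, its weight is at most $\kappa$.

We use two kinds of elements of $\Lambda$. The first are the sign changes
$$s_u(x)=x-2x(u)e_u\qquad(u\in W).$$
The second are supplied by the following statement.

> **(W)** Let $P\subseteq V$ be finite and let $u_1,\dots,u_m,v_1,\dots,v_m\in V\setminus P$. Suppose that the identity on $P$ together with $u_i\mapsto v_i$ is an isomorphism of induced subgraphs. Then some $\gamma\in\Lambda_P$ satisfies $\gamma(e_{u_i})=e_{v_i}$ and $\gamma(h_{u_i})=h_{v_i}$ for all $i$.

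To prove (W), note that the linear map fixing $W_P$ and sending $u_i$ to $v_i$ is a form-preserving isomorphism between subspaces of some $W_Q$. By Witt's theorem [2, Chapter III], it extends to a symplectic automorphism of $W_Q$. Extend it by the identity on $W_Q^\perp$ to a symplectic automorphism $\pi$ of $W$. Then $\gamma(x)=x\circ\pi^{-1}$ sends $e_w$ to $e_{\pi w}$ and $h_w$ to $h_{\pi w}$, as required.

*Step 3: recovering adjacency.* By universality we may assume $H\le G$. Choose $d\in\mathcal D$ such that $N(z)=d(1,z)$ satisfies $N(x)\ge1$ for all $x\in L$ with $\|x\|\ge1$. Choose an integer $n\ge1$ such that $N(x)\le1/4$ for all $x\in L$ with $\|x\|\le1/n$. Put $\varepsilon=\eta/(8n)$, and choose a finite $P$ such that $N\le\varepsilon/2$ on $\Lambda_P$.

The function $N$ is symmetric and subadditive, and $\gamma(x)=\gamma x\gamma^{-1}$ in $H$. Therefore
$$|N(\gamma(x))-N(x)|\le\varepsilon\qquad(\gamma\in\Lambda_P,\ x\in L).\tag{1}$$

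Identify $\Gamma$ with one of its copies in $V$ that misses $P$. Every $a\in A$ then lies outside $W_P$ and is orthogonal to $W_P$. So all functions in $L_P$ vanish at $a$, and $s_a\in\Lambda_P$.

For $a\in A$, $b\in B$ and $k\in\mathbb Z$, put
$$x_k(a,b)=\frac{h_b+ke_a}{n}.$$
For $i=0,1$, fix a pair $(a_i,b_i)$ with $E(a_i,b_i)=i$, and let $p_i(k)=N(x_k(a_i,b_i))$. By (W) and (1),
$$|N(x_k(a,b))-p_{E(a,b)}(k)|\le\varepsilon\tag{2}$$
for all $a,b,k$. Since $h_b(a)=E(a,b)$, we have $s_a(x_k(a,b))=x_{-k-2E(a,b)}(a,b)$. Thus (1) also gives
$$|p_0(k)-p_0(-k)|\le\varepsilon,\qquad |p_1(k)-p_1(-k-2)|\le\varepsilon .\tag{3}$$

The two reflections in (3) compose to a translation, which forces $p_0$ and $p_1$ to differ. Let $\Delta=\max_{|k|\le2n}|p_0(k)-p_1(k)|$. For $0\le k\le2n-2$, compare successively
$$p_0(k),\quad p_1(k),\quad p_1(-k-2),\quad p_0(-k-2),\quad p_0(k+2).$$
This gives $|p_0(k+2)-p_0(k)|\le2(\Delta+\varepsilon)$. But $p_0(0)\le1/4$ and $p_0(2n)\ge1$. Hence $\Delta\ge3/(8n)-\varepsilon$.

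Fix $k$ attaining $\Delta$, and choose rationals $r_i$ with $|r_i-p_i(k)|\le\varepsilon$. Then
$$|r_1-r_0|\ge\frac3{8n}-3\varepsilon\ge\frac1{4n}.$$
In the copy of $G$ indexed by $(d,r_0,r_1)$, define
$$f(a)=-ke_a/n,\qquad g(b)=h_b/n .$$
We have $d(f(a),g(b))=N(x_k(a,b))$. By (2),
$$|\rho(f(a),g(b))-E(a,b)|\le2\varepsilon\cdot4n=\eta .$$
This is (R1).

*Step 4: tameness.* Fix $z\in G$. For $y\in L$ and $\gamma\in\Lambda$, left invariance gives $d(\gamma y\gamma^{-1},\gamma y)=N(\gamma)$ and $d(\gamma y,\gamma z)=d(y,z)$, where the products are taken in $G$. Hence
$$|d(\gamma(y),z)-d(y,z)|\le N(\gamma)+d(\gamma z,z).\tag{4}$$
The right side does not depend on $y$, and it tends to $0$ as $\gamma\to1$.

Given $\varepsilon'>0$, choose a finite $Q\subseteq V$ such that the right side of (4) is at most $\varepsilon'|r_1-r_0|$ on $\Lambda_Q$. Put $F=Q\cap(A\cup B)$. If $a\equiv_Fa'$, then (W) gives $\gamma\in\Lambda_Q$ with $\gamma(f(a))=f(a')$. By (4),
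$$|\rho(f(a),z)-\rho(f(a'),z)|\le\varepsilon' .$$
The same argument applies to $g$. Points in the other copies of $G$ give constant functions. This proves (R2). ∎

It remains to rule out universal hosts. From now on, $(X,\rho,D,{}^*)$ denotes a $\kappa$-host.

## 3. Diagonalization and counting

The first argument uses the tree diagonalization behind the simplest of Shelah's black boxes [15].

**Proposition 5.** *If $\kappa^{\aleph_0}=\kappa$, no $\kappa$-host is universal.*

**Proof.** Write sequences $z\in(D^2)^\omega$ as $z(n)=(z_0(n),z_1(n))$. Say that $x\in X$ *splits* $z$ if
$$|\rho(x,z_1(n))-\rho(x,z_0(n))|>1/2\quad\text{for all }n.$$

Define a graph as follows. Its columns are the pairs $(t,i)\in(D^2)^{<\omega}\times\{0,1\}$. Its rows are the sequences that no point of $X$ splits. A row $z$ is adjacent exactly to the columns $(z{\restriction}n,1)$, $n<\omega$. This graph has size at most $\kappa$.

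Suppose that $(f,g)$ represents it. Define $z$ recursively by
$$z(n)=\bigl(g^*(z{\restriction}n,0),\ g^*(z{\restriction}n,1)\bigr).$$
If $z$ were a row, (R1) would give $\rho(f(z),z_1(n))\ge1-2\eta$ and $\rho(f(z),z_0(n))\le2\eta$ for all $n$. Then $f(z)$ would split $z$, which is impossible for a row.

So $z$ is not a row, and some $x$ splits it. Let $F$ be an $\eta$-support of $b\mapsto\rho(x,g(b))$. Each of the finitely many rows in $F$ differs from $z$. Therefore $(z{\restriction}n,0)\equiv_F(z{\restriction}n,1)$ for large $n$. For such $n$ we get $|\rho(x,z_1(n))-\rho(x,z_0(n))|\le3\eta$, a contradiction. ∎

**Proposition 6.** *If $\lambda<\kappa\le2^\lambda<2^\kappa$, no $\kappa$-host is universal.*

**Proof.** By Hausdorff's theorem, there is an independent family $\mathcal J$ of $\kappa$ subsets of $\lambda$. That is, every intersection of finitely many distinct members, each possibly complemented, is infinite.

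For $\mathcal A\subseteq\mathcal J$, consider the graph with rows $\mathcal A$, columns $\lambda$, and membership as adjacency. Suppose that $(f,g)$ represents it. We claim that, for $J\in\mathcal J$,
$$J\in\mathcal A\iff\exists x\in X\ \ \forall b<\lambda\quad|\rho(x,g^*(b))-1_J(b)|\le2\eta .$$
If $J\in\mathcal A$, take $x=f(J)$. Conversely, suppose that $J\notin\mathcal A$ and that such an $x$ exists. Let $F$ be an $\eta$-support of $b\mapsto\rho(x,g(b))$. Independence gives $b\equiv_Fb'$ with $b\in J$ and $b'\notin J$. Then $1\le7\eta$, which is false.

Thus the function $g^*:\lambda\to D$ determines $\mathcal A$. There are at most $\kappa^\lambda=2^\lambda$ such functions, but there are $2^\kappa$ choices of $\mathcal A$. ∎

## 4. Cardinals at least $\beth_\omega$

We construct more than $\kappa$ graphs with a small common part, such that no two of them have representations that nearly agree on a large portion of that part. Failure of amalgamation was used in a related way by Grossberg and Shelah [6].

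We need Shelah's revised GCH theorem [14, Theorem 0.1], which is a theorem of ZFC, in the following form.

> For every $\kappa\ge\beth_\omega$ there are a regular uncountable $\mu<\beth_\omega$ and a family $\mathcal P$ of at most $\kappa$ subsets of $\kappa$, each of size $\mu$, such that every subset of $\kappa$ of size $\mu$ is covered by fewer than $\mu$ members of $\mathcal P$.

For this $\mu$ we have:

> **(P)** In any indexed family of more than $\kappa$ functions from $\mu$ to $\kappa$, two agree on an unbounded subset of $\mu$.

Indeed, identify $\mu\times\kappa$ with $\kappa$. Each function, viewed as a set of pairs, meets some member of $\mathcal P$ in a set of size $\mu$. There are at most $\kappa\cdot2^\mu=\kappa$ possible intersections, so two of the functions share one.

The following ideals, and the pressing-down argument, go back to Todorčević's work on cofinal types [17]. Let $\nu$ be regular and uncountable, and let $S\subseteq\nu$. Let $\mathcal I(S)$ consist of the countable sets $U\subseteq\nu$ such that every strictly increasing $\omega$-sequence from $U$ has its supremum in $S$. This family contains all finite sets, and it is closed under subsets and finite unions.

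**Lemma 7.** *Let $S,T\subseteq\nu$ be disjoint stationary sets of ordinals of cofinality $\omega$. Let $U_y\subseteq\nu$ be finite for each $y<\nu$. Then there is $Y\subseteq\nu$ such that $Y\notin\mathcal I(T)$ and $\bigcup_{y\in Y}U_y\in\mathcal I(S)$.*

**Proof.** By Fodor's lemma, $U_y\cap y$ is constant for $y$ in a stationary set $Y_0$. Choose $\delta\in S$ that is a limit point of $Y_0$ and satisfies $U_y\subseteq\delta$ for all $y<\delta$. Let $Y\subseteq Y_0\cap\delta$ be cofinal in $\delta$, of order type $\omega$. Since $\delta\notin T$, we have $Y\notin\mathcal I(T)$.

The set $\bigcup_{y\in Y}U_y$ is contained in $\delta$ and has finite intersection with each $\beta<\delta$. So it belongs to $\mathcal I(S)$. ∎

**Proposition 8.** *If $\kappa\ge\beth_\omega$, no $\kappa$-host is universal.*

**Proof.** By Proposition 5, we may assume $\kappa^{\aleph_0}>\kappa$. Let $\theta\le\kappa$ be the least cardinal with $\theta^{\aleph_0}>\kappa$. Then $\theta>2^{\aleph_0}$. Also $\operatorname{cf}\theta=\omega$, since otherwise $\theta^{\aleph_0}=\theta\cdot\sup_{\tau<\theta}\tau^{\aleph_0}\le\kappa$.

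Choose increasing uncountable regular cardinals $\nu_m$, $m<\omega$, with supremum $\theta$. Then
$$\nu_m^{\aleph_0}\le\kappa,\qquad\prod_m\nu_m=\theta^{\aleph_0}>\kappa .$$
For each $m$, let $\mathcal S_m$ be a family of $\nu_m$ disjoint stationary subsets of $\nu_m$, consisting of ordinals of cofinality $\omega$. Fix $\mu$ as in (P), and a function $c:\mu\to\omega$ such that $c^{-1}(m)$ is stationary for every $m$.

For $s\in\prod_m\mathcal S_m$, define a graph $\Gamma_s$ with

* rows $a(\alpha,U)$, where $\alpha<\mu$ and $U\in\mathcal I(s_{c(\alpha)})$, the ideal being taken on $\nu_{c(\alpha)}$;
* columns $b(\beta,y)$, where $\beta<\mu$ and $y<\nu_{c(\beta)}$.

These two vertices are adjacent if and only if
$$\alpha<\beta,\qquad\text{or}\qquad\alpha=\beta\ \text{ and }\ y\in U .$$
Call the first coordinate of a vertex its *height*. Each $\Gamma_s$ has size at most $\kappa$ and contains the vertices $a_\alpha=a(\alpha,\varnothing)$ and $b_\alpha=b(\alpha,0)$.

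Suppose that every $\Gamma_s$ has a representation $(f_s,g_s)$. Apply (P) to the functions $\alpha\mapsto(f_s^*(a_\alpha),g_s^*(b_\alpha))\in D^2$. We obtain $s\ne t$ and an unbounded $Z\subseteq\mu$ on which the corresponding functions agree. Choose $m$ with $s_m\ne t_m$, and a limit point $\delta<\mu$ of $Z$ with $c(\delta)=m$.

For a row $a$ of $\Gamma_s$ and a column $b$ of $\Gamma_t$, put
$$R(a,b)=\rho(f_s(a),g_t(b)).$$
By (R2), $R$ is tame in $a$ with respect to $\Gamma_s$, and tame in $b$ with respect to $\Gamma_t$.

Let $\alpha\in Z\cap\delta$. Replacing $f_s(a_\alpha)$ by $f_t(a_\alpha)$, or $g_t(b_\alpha)$ by $g_s(b_\alpha)$, changes $\rho$ by at most $2\eta$. So (R1) gives, for all $y<\nu_m$ and $U\in\mathcal I(s_m)$,
$$R(a_\alpha,b(\delta,y))\ge1-3\eta,\qquad R(a(\delta,U),b_\alpha)\le3\eta .\tag{5}$$

First fix $y<\nu_m$. Let $F$ be an $\eta$-support of $R(\cdot,b(\delta,y))$ in $\Gamma_s$. Choose a finite $U_y\subseteq\nu_m$ that contains every $y'$ with $b(\delta,y')\in F$, and also contains a point outside all the countable sets $U'$ with $a(\delta,U')\in F$. Choose $\alpha\in Z\cap\delta$ above all those heights of vertices of $F$ that are less than $\delta$.

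If $U_y\subseteq U\in\mathcal I(s_m)$, then $a(\delta,U)\equiv_Fa_\alpha$. Indeed, neither row is in $F$, and both are adjacent to exactly those columns of $F$ that have height at least $\delta$. By (5),
$$U_y\subseteq U\in\mathcal I(s_m)\ \Longrightarrow\ R(a(\delta,U),b(\delta,y))\ge1-4\eta .\tag{6}$$

By Lemma 7, there is $Y\subseteq\nu_m$ with $Y\notin\mathcal I(t_m)$ and $U=\bigcup_{y\in Y}U_y\in\mathcal I(s_m)$. Let $F'$ be an $\eta$-support of $R(a(\delta,U),\cdot)$ in $\Gamma_t$. The set
$$M=\{y':b(\delta,y')\in F'\}\ \cup\ \bigcup\{U':a(\delta,U')\in F'\}$$
belongs to $\mathcal I(t_m)$, so there is $y\in Y\setminus M$.

For sufficiently large $\alpha\in Z\cap\delta$, we have $b(\delta,y)\equiv_{F'}b_\alpha$. Indeed, neither column is in $F'$, and both are adjacent to exactly those rows of $F'$ that have height less than $\delta$. Now (5) gives
$$R(a(\delta,U),b(\delta,y))\le4\eta .$$
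This contradicts (6). ∎

## 5. Club guessing

We adapt the method of Kojman and Shelah [9]; see [5] for a survey. We use the following ZFC theorem of Shelah, stated in [9, Facts 3.8 and 3.9].

> If $\lambda,\nu$ are infinite regular cardinals and $\lambda^+<\nu$, there is a family $\mathcal C$ of at most $\nu$ subsets of $\nu$, each of order type $\lambda$, such that:
>
> **(G1)** every club of $\nu$ contains a member of $\mathcal C$;
>
> **(G2)** for each $\alpha<\nu$, the set $\{C\cap\alpha:\alpha\in C\in\mathcal C\}$ has size less than $\nu$.

In [9], the restriction on initial segments is imposed only at non-accumulation points. Replacing each guessing set by its set of non-accumulation points gives the form above.

For singular cardinals we also need a standard covering property.

**Lemma 9.** *Let $\kappa$ be singular and $\lambda<\kappa$. Suppose that $\kappa<\aleph_\kappa$ or that $0^\#$ does not exist. Then there are a regular $\tau$ with $\lambda<\tau<\kappa$, an infinite $\sigma<\tau$, and a family $\mathcal K\subseteq[\kappa]^{\le\tau^+}$ of size at most $\kappa$, such that every member of $[\kappa]^{\le\tau^+}$ is covered by at most $\sigma$ members of $\mathcal K$.*

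**Proof.** First let $\kappa=\aleph_\alpha$ with $\alpha<\kappa$. Put $\sigma=|\alpha|$, and choose a regular $\tau<\kappa$ above $\sigma$ and $\lambda$. By induction on cardinals $\chi\in[\tau^+,\kappa]$, we construct a family $\mathcal K_\chi$ of size at most $\chi$ with the required covering property on $\chi$.

For $\chi=\tau^+$, take $\{\chi\}$. If $\chi=\chi_0^+>\tau^+$, every set of size at most $\tau^+$ is bounded in $\chi$. So we take a copy of $\mathcal K_{\chi_0}$ on each ordinal in $[\chi_0,\chi)$. At a limit cardinal, take the union of the earlier families. There are at most $\sigma$ of them, so the covering property is preserved.

Now suppose that $0^\#$ does not exist. Put $\sigma=\operatorname{cf}\kappa$ and choose $\tau$ as before. Let $\mathcal K$ consist of the constructible bounded subsets of $\kappa$ of cardinality at most $\tau^+$. Since GCH holds in the constructible universe, $|\mathcal K|\le\kappa$. By Jensen's covering theorem [7, Chapter 18], every uncountable set of ordinals lies in a constructible set of the same cardinality. Every subset of $\kappa$ is a union of $\sigma$ bounded sets, so $\mathcal K$ is as required. ∎

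**Proposition 10.** *Let $\lambda$ be an infinite regular cardinal with $\lambda^+<\kappa<2^\lambda$. Suppose that $\kappa$ is regular, or $\kappa<\aleph_\kappa$, or $0^\#$ does not exist. Then no $\kappa$-host is universal.*

**Proof.** *Step 1: parameters.* If $\kappa$ is regular, put $\nu=\kappa$, $\tau=\lambda$, $\sigma=1$ and $\mathcal K=\{D\}$. If $\kappa$ is singular, take $\sigma,\tau,\mathcal K$ from Lemma 9 and put $\nu=\tau^+$. In the latter case, pull $\mathcal K$ back along an injection $D\to\kappa$, discard the empty set, and close under finite unions.

In both cases $\nu$ is regular, $\lambda^+<\nu\le\kappa$, and $\sigma,\tau<\nu$. Every subset of $D$ of size at most $\nu$ is covered by at most $\sigma$ members of $\mathcal K$. For each $K\in\mathcal K$, fix an enumeration $K=\{k_\xi:\xi<\nu\}$, allowing repetitions. Fix $\mathcal C$ satisfying (G1) and (G2).

*Step 2: codes.* Given sets $Z_\gamma\subseteq\tau$ for $\gamma<\nu$, call $T\subseteq\tau$ *faithful* if every fibre of $\gamma\mapsto Z_\gamma\cap T$ is bounded in $\nu$. Supersets of faithful sets are faithful. We choose the $Z_\gamma$ so that:

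> **(Z)** Every cover of $\tau$ by at most $\sigma$ subsets has a faithful member.

If $\kappa$ is regular, any $\nu$ distinct subsets of $\tau=\lambda$ will do.

If $\kappa$ is singular, choose $(Z_\gamma)_{\gamma<\tau^+}$ strictly increasing modulo sets of size less than $\tau$. For example, identify $\tau$ with $\tau\times\tau$ and take the regions below $\tau^+$ functions $\tau\to\tau$, each of which eventually strictly dominates every earlier one.

If $T$ is not faithful, monotonicity shows that $Z_\gamma\cap T$ is eventually constant modulo sets of size less than $\tau$. If $\sigma$ such sets covered $\tau$, regularity of $\tau$ would give $|Z_{\gamma+1}\setminus Z_\gamma|<\tau$ for large $\gamma$. This is false, so (Z) holds.

*Step 3: invariants and the graph.* Enumerate each $C\in\mathcal C$ increasingly in consecutive triples
$$c_{i,0}<c_{i,1}<c_{i,2}\qquad(i<\lambda).$$
For $K\in\mathcal K$, $x\in D$ and $C\in\mathcal C$, let $I(K,x,C)$ be the set of those $i<\lambda$ for which there is **no** $\zeta<c_{i,2}$ satisfying
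$$|\rho(x,k_\xi)-\rho(k_\zeta,k_\xi)|\le1/4\quad\text{for all }\xi<c_{i,1}.\tag{7}$$
There are at most $\kappa<2^\lambda$ such sets. Choose $S\subseteq\lambda$ different from all of them.

Let $\Gamma$ have rows $\mathcal C$ and columns $\nu\times\tau$. The row $C$ is adjacent to $(\alpha,t)$ if and only if, for some $i\in S$,
$$c_{i,0}\le\alpha<c_{i,1}\quad\text{and}\quad t\in Z_{c_{i,2}} .$$
This graph has size at most $\kappa$. Suppose that $(f,g)$ represents it. We shall find $K$ and $C$ with $S=I(K,f^*(C),C)$, contradicting the choice of $S$.

*Step 4: choosing $K$ and $C$.* For $K\in\mathcal K$, put
$$\mathcal C_K=\{C\in\mathcal C:f^*(C)\in K\},\qquad T^K_\alpha=\{t<\tau:g^*(\alpha,t)\in K\}.$$
Cover the ranges of $f^*$ and $g^*$ by at most $\sigma$ members of $\mathcal K$. An intersection of $\sigma$ clubs is a club, so for one of these members $\mathcal C_K$ still satisfies (G1). By (Z), for one of these members $T_\alpha^K$ is faithful for unboundedly many $\alpha$. Let $K$ be the union of the two. It has both properties. Write $T_\alpha=T^K_\alpha$.

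For $\xi<\nu$, let $F_\xi$ be an $\eta$-support of $C\mapsto\rho(f(C),k_\xi)$. There is a club of ordinals $\delta<\nu$ with the following four properties.

* **(i)** For $\xi<\delta$, every column in $F_\xi$ belongs to $\delta\times\tau$, and every row in $F_\xi$ is a subset of $\delta$.
* **(ii)** If $\alpha<\delta$ and $\alpha\in C\in\mathcal C_K$, there are $C'\in\mathcal C_K$ and $\zeta<\delta$ with $C'\cap(\alpha+1)=C\cap(\alpha+1)$ and $f^*(C')=k_\zeta$.
* **(iii)** For every $\beta<\delta$, there is $\alpha\in(\beta,\delta)$ such that $T_\alpha$ is faithful and $g^*(\alpha,t)\in\{k_\xi:\xi<\delta\}$ for all $t\in T_\alpha$.
* **(iv)** If $\alpha,\zeta<\delta$, the set $T_\alpha$ is faithful, and $Z_\gamma\cap T_\alpha=\{t\in T_\alpha:\rho(k_\zeta,g^*(\alpha,t))>1/2\}$, then $\gamma<\delta$.

Each condition follows from closure under an assignment of fewer than $\nu$ ordinals to an ordinal or to a pair of ordinals. For (ii) this uses (G2), and for (iv) it uses faithfulness. Choose $C\in\mathcal C_K$ contained in this club, and put $x=f^*(C)$.

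*Step 5: computing the invariant.* Suppose $i\notin S$. Apply (ii) with $\alpha=c_{i,1}$ and $\delta=c_{i,2}$ to obtain $C'$ and $\zeta<c_{i,2}$. The sets $C$ and $C'$ have the same triples before the $i$-th, and their $i$-th triples produce no edges. So the two rows have the same neighbours in $c_{i,1}\times\tau$. Both contain the ordinal $c_{i,1}$, so neither is a subset of $c_{i,1}$.

By (i) at $\delta=c_{i,1}$, it follows that $C\equiv_{F_\xi}C'$ for all $\xi<c_{i,1}$. Thus (7) holds, even with the bound $3\eta$. Hence $i\notin I(K,x,C)$.

Now suppose $i\in S$, and assume that some $\zeta<c_{i,2}$ satisfies (7). Choose $\alpha\in(c_{i,0},c_{i,1})$ using (iii) at $\delta=c_{i,1}$. For $t\in T_\alpha$, (R1) and (7) give
$$\bigl|\rho(k_\zeta,g^*(\alpha,t))-1_{Z_{c_{i,2}}}(t)\bigr|\le\tfrac14+3\eta<\tfrac12 .$$
Then (iv), with $\gamma=\delta=c_{i,2}$, gives $c_{i,2}<c_{i,2}$. So no such $\zeta$ exists, and $i\in I(K,x,C)$.

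We conclude that $S=I(K,x,C)$, the desired contradiction. ∎

## 6. Proof of Theorem 1

By Theorem 4, it suffices to show that no $\kappa$-host is universal. Part (a) is Proposition 5, and part (b) is Proposition 8.

For the remaining parts we may therefore assume that $\kappa<\beth_\omega$ and $\kappa^{\aleph_0}>\kappa$. Since $\beth_{n+1}^{\aleph_0}=\beth_{n+1}$ for every $n$, there is $n<\omega$ with
$$\beth_n<\kappa<\beth_{n+1}.$$

For (d), apply Proposition 6 with $\lambda=\beth_n$.

For (c), suppose first that $n=0$. Then $\aleph_1<\kappa<2^{\aleph_0}$, and Proposition 10 applies with $\lambda=\aleph_0$. If $n\ge1$, Hausdorff's formula shows that both $\chi=\beth_n^+$ and $\chi=\beth_n^{++}$ satisfy $\chi^{\aleph_0}=\chi$. Hence $\kappa>\beth_n^{++}$, and Proposition 10 applies with $\lambda=\beth_n^+$. ∎

**Remark.** Step 3 of Theorem 4 is motivated by the fact that the instability of $c_0$, in the sense of Krivine and Maurey [10], survives uniform changes of metric; see Kalton [8]. The group $\Lambda$ lets us recover an arbitrary graph from the changed metric without passing to a subgraph.
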